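\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\rk}{\operatorname{rank}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Independence of spectral types]{Independence of spectral types for perturbations outside the trace class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A55. Secondary 47A45, 47B10, 47B15}
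\keywords{Kato--Rosenblum theorem, Weyl--von Neumann theorem, dimension function, asymptotic stability}

\begin{abstract}
Let $Z_1,Z_2,\dots$ be unitary operators such that no quotient $Z_iZ_j^*$, $i\ne j$, is a scalar plus a trace class operator. We prove that for arbitrary unitary operators $B_j$ with spectrum $\T$ there is a single unitary $U$ such that $Z_jU$ is unitarily equivalent to $B_j$ for every $j$. The same holds for additive perturbations of self-adjoint operators. Thus, for operators with full spectrum, a fixed perturbation either falls under the Kato--Rosenblum theorem or imposes no spectral restriction at all.

We also obtain a Weyl--von Neumann theorem with a prescribed perturbation, and we show that a compact damping stabilizes all singular unitary operators only if it is of trace class.

The proofs use an iteration of exact finite rank solutions.
\end{abstract}

\maketitle
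\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{itemize}
\item[$\T$\quad] The unit circle.
\item[$\cH$\quad] A fixed infinite-dimensional Hilbert space.
\item[$P_M$\quad] The orthogonal projection onto a subspace $M$.
\item[$\fS_1$, $\fS_2$\quad] The trace class and the Hilbert--Schmidt class.
\item[$s_k(R)$\quad] The singular values of $R$ in non-increasing order, $k\ge1$.
\item[$\sigma(B)$, $\cE_B$\quad] The spectrum and the projection-valued spectral measure of $B$.
\item[$\cong$\quad] Unitary equivalence.
\item[$|\Omega|$\quad] The Lebesgue measure of $\Omega$.
\end{itemize}

Hilbert spaces are complex and separable. We call an operator \emph{almost scalar} if it equals $\lambda I+R$ with $\lambda\in\mathbb C$ and $R\in\fS_1$.

\section{Introduction and main results}

By the spectral theorem, a unitary operator $U$ is classified by the type of its spectral measure and by its multiplicity function. We write $N_U$ for the multiplicity function of its absolutely continuous (a.c.) part; it is defined a.e.~on $\T$. If $T$ is a contraction with unitary part $V$ and characteristic function $\theta$, we put
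\[
N_T:=N_V+\rk (I-\theta^*\theta)^{1/2}.
\]

The Kato--Rosenblum theorem \cite[Ch.~X]{Kato}, in the unitary form due to Birman and Krein \cite{BK}, says that unitary operators with trace class difference have the same function $N$. Treil and Liaw \cite[Theorem 1.1]{TL} extended it to contractions:
\begin{align}\label{e:TL}
U \text{ unitary},\quad \|T\|\le 1,\quad T-U\in\fS_1\qquad\Longrightarrow\qquad N_T=N_U\ \text{ a.e.}
\end{align}
These theorems assume something about the perturbation and nothing about $U$. Are there other theorems of this kind? One could hope that some perturbation outside $\fS_1$ preserves a weaker invariant, or that there is a relation linking three or more perturbations of one operator. For operators with full spectrum the answer is no.

\begin{thm}\label{t:unitary}
For a finite or countable family of unitary operators $Z_j$ on $\cH$ the following are equivalent.
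\begin{itemize}
\item[(i)] None of the operators $Z_iZ_j^*$, $i\ne j$, is almost scalar.
\item[(ii)] For every family of unitary operators $B_j$ with $\sigma(B_j)=\T$ there is a unitary operator $U$ on $\cH$ such that
\[
Z_jU\cong B_j\qquad\text{for all }j.
\]
\end{itemize}
\end{thm}

\begin{thm}\label{t:sa}
For a finite or countable family of bounded self-adjoint operators $K_j$ on $\cH$ the following are equivalent.
\begin{itemize}
\item[(i)] None of the operators $K_i-K_j$, $i\ne j$, is almost scalar.
\item[(ii)] For every family of self-adjoint operators $B_j$ with $\sigma(B_j)=\R$ there is a self-adjoint operator $A$ in $\cH$ such that
\[
A+K_j\cong B_j\qquad\text{for all }j.
\]
\end{itemize}
\end{thm}

The equivalences in (ii) are exact, so the point, singular continuous and a.c.~parts are all prescribed, with their multiplicities. The perturbations need not commute and need not be compact.

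Let us compare this with earlier work. By the theorems of Weyl, von Neumann and Kuroda \cite{Kur}, \cite[Ch.~X]{Kato}, a self-adjoint operator can be made diagonal by a small perturbation from any symmetrically normed ideal other than $\fS_1$. Carey and Pincus \cite{CP} classified self-adjoint operators modulo $\fS_1$. In all these results the perturbation is produced by the proof, and only its size is controlled.

Fixed perturbations were considered by Howland \cite{How}, who showed that no non-zero bounded perturbation preserves the singular continuous part of every self-adjoint operator; see \cite{BOD} for the unitary setting. Neidhardt and Wollenberg \cite{NW} published a converse of the Kato--Rosenblum theorem. We did not have access to its text, and we claim no priority for the bare fact that a perturbation outside $\fS_1$ changes the a.c.~part of \emph{some} operator.

With two indices our theorems are instances of Horn's problem on the spectra of sums and products. For compact self-adjoint operators that problem is governed by eigenvalue inequalities \cite{BLT}. For continuous spectrum, Marcoux, Omladi\v c, Radjavi and Zhang proved that every unitary operator is a product of three simple bilateral shifts, and Aouichaoui proved that two suffice; see \cite[Section 1]{Aou} for these results and their sources.

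If the spectrum is not the whole line, the norm of the perturbation also matters. We then have the following form of the Weyl--von Neumann--Kuroda theorem, in which both the perturbation and the result are prescribed.

\begin{thm}\label{t:band}
Let $\Omega\subset\R$ be open, and let $B_1$, $B_2$ be self-adjoint operators in $\cH$ with $\sigma(B_j)=\overline\Omega$ and $\cE_{B_j}(\partial\Omega)=0$. Let $K=K^*$ be compact, $K\notin\fS_1$ and $\|K\|<|\Omega|$. Then there is a unitary $W$ such that
\[
B_1+WKW^*\cong B_2 .
\]
\end{thm}

If $\Omega$ is a bounded interval, the inequality $\|K\|<|\Omega|$ is also necessary. Indeed, the numerical ranges of $B_1$ and $B_2$ lie in $\Omega$, and $\|K\|$ or $-\|K\|$ is an eigenvalue of $K$.

The method applies to dissipative perturbations as well. A contraction $T$ is \emph{asymptotically stable} if $T^n\to0$ strongly, and \emph{strict} if $\|Tx\|<\|x\|$ for $x\neq0$. The implication (i)$\Rightarrow$(ii) below is contained in \cite[Corollary 1.3]{TL}; we prove the rest.

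\begin{thm}\label{t:damping}
Let $0\le\Gamma\le I$, with $I-\Gamma$ compact. The following are equivalent.
\begin{itemize}
\item[(i)] $I-\Gamma\in\fS_1$.
\item[(ii)] For every unitary $U$ with purely singular spectrum, the completely non-unitary part of $\Gamma U$ is asymptotically stable.
\end{itemize}
Moreover, if $\Gamma$ is strict and $I-\Gamma\notin\fS_1$, then for every unitary $B$ with $\sigma(B)=\T$ there is $U\cong B$ such that the strict contraction $\Gamma U$ is not asymptotically stable.
\end{thm}

Here are three consequences of Theorems \ref{t:unitary} and \ref{t:sa}. The first one describes all possible dimension functions in the setting of \eqref{e:TL}.

\begin{cor}\label{c:dim}
Let $\Gamma_j$ be a finite or countable family of contractions on $\cH$, each of which is a trace class perturbation of a unitary operator. Let $n_j:\T\to\{0,1,\dots,\infty\}$ be measurable. There is a unitary $U$ with $N_{\Gamma_jU}=n_j$ a.e.~for all $j$ if and only if $n_i(\zeta\xi)=n_j(\xi)$ for a.e.~$\xi$ whenever $\zeta\in\T$ and $\Gamma_i-\zeta\Gamma_j\in\fS_1$.
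\end{cor}

\begin{cor}\label{c:product}
If a unitary operator $Z$ is not almost scalar, then for any unitary $B_1$, $B_2$ with spectrum $\T$ one can write $Z=V_1V_2$ with $V_j\cong B_j$.
\end{cor}

\begin{cor}\label{c:pencil}
Let $K$ be a bounded self-adjoint operator which is not almost scalar, and let $B_t$, $t\in\mathbb Q$, be self-adjoint operators with spectrum $\R$. Then there is a self-adjoint $A$ with $A+tK\cong B_t$ for all rational $t$.
\end{cor}

\begin{rem}
Countability cannot be dropped. If $K\ge0$ is injective, the kernels of the operators $A+tK$ are mutually orthogonal in the inner product $(K\,\cdot\,,\,\cdot\,)$, so only countably many of them are non-trivial. Liaw, Saksman and Treil \cite{LST} proved much stronger restrictions on the singular spectrum of $A+tK$ that hold for almost every $t$.
\end{rem}

In the proofs we eliminate the unknown operator and write equations for the unitary equivalences themselves. These equations also make sense for finite rank contractions, and $0$ solves them. Section \ref{s:red} reduces Theorems \ref{t:unitary} and \ref{t:sa} to enlarging such a solution. An enlargement creates an error whose singular values can be pushed below any non-summable monotone sequence. An operator which is not almost scalar has an off-diagonal corner that cancels such an error exactly. These tools are prepared in Section \ref{s:models} and combined in Section \ref{s:proof}.

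\section{Some reductions}\label{s:red}

We treat Theorem \ref{t:unitary} (case U) and Theorem \ref{t:sa} (case S) together, assuming that there are at least two indices. Put
\[
D_{ij}:=Z_iZ_j^*\quad\text{in case U},\qquad D_{ij}:=K_i-K_j\quad\text{in case S}.
\]
Let $B_j$ be as in (ii), acting in $H_j$. Denote by $H_j^0$ the set of vectors with bounded spectral support. It is invariant under $B_j$ and is a core for $B_j$; in case U it is all of $H_j$.

For a family $X$ of finite rank operators $X_j:\cH\to H_j^0$ and for $i\ne j$ define the \emph{residuals}
\begin{align*}
R_{ij}(X)&:=X_iD_{ij}X_j^*-(B_iX_i)(B_jX_j)^* &&\text{in case U},\\
R_{ij}(X)&:=X_iD_{ij}X_j^*-(B_iX_i)X_j^*+X_i(B_jX_j)^* &&\text{in case S}.
\end{align*}
They have finite rank, $\ran R_{ij}\subset H_i^0$, and $R_{ji}=\pm R_{ij}^*$. Since $(B_jX_j)^*=X_j^*B_j^*$ on $H_j^0$, the residual $R_{ij}(X)$ is a linear function of the pair
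\begin{align}\label{e:gram}
\bigl(X_iX_j^*,\ X_iD_{ij}X_j^*\bigr).
\end{align}

We call $X$ a \emph{subsolution} if $\|X_j\|<1$ for all $j$, only finitely many $X_j$ are non-zero, and all residuals vanish. A \emph{window} for $X$ is a collection of finite-dimensional subspaces $M\subset\cH$ and $M_j\subset H_j^0$, only finitely many of them non-zero, such that $\ran X_j^*\subset M$ and $\ran X_j\subset M_j$ for all $j$.

\begin{prop}\label{p:step}
Suppose that no $D_{ij}$, $i\ne j$, is almost scalar. Let $X$ be a subsolution with a window $(M,M_j)$, let $p$ be an index, and let $0<\e<1$. Then there is a subsolution $X'$ such that
\begin{itemize}
\item[(a)] $\|P_{M_j}X_j'P_M-X_j\|\le\e$ for all $j$;
\item[(b)] $\|(X_j')^*x\|\ge(1-\e)\|x\|$ for all $j$ and all $x\in M_j$;
\item[(c)] $\|X_p'h\|\ge(1-\e)\|h\|$ for all $h\in M$.
\end{itemize}
\end{prop}

The proposition is proved in Section \ref{ss:step}. We use it in a back-and-forth argument. Fix a sequence of indices $p_n$ and put $X^1=0$. Given $X^n$, choose a window $(M^n,M_j^n)$ for it, and let $X^{n+1}$ be given by the proposition with $p=p_n$ and $\e=2^{-n}$. We choose the windows increasing in $n$, with $\bigcup_nM^n$ dense in $\cH$ and $\bigcup_nM^n_j$ dense in $H_j$ for each $j$.

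\begin{lm}\label{l:limit}
The operators $(X_j^n)^*$ converge strongly to isometries $X_j^*:H_j\to\cH$. If $p_n=j$ for infinitely many $n$, then $X_j$ is unitary. For $i\ne j$ we have, in case U,
\begin{align}\label{e:limU}
X_iD_{ij}X_j^*=B_iX_iX_j^*B_j^*,
\end{align}
and in case S, for $x\in H_i^0$ and $y\in H_j^0$,
\begin{align}\label{e:limS}
(D_{ij}X_j^*y,X_i^*x)=(X_j^*y,X_i^*B_ix)-(X_j^*B_jy,X_i^*x).
\end{align}
\end{lm}

\begin{proof}
The windows increase, so adding the estimates (a) gives
\begin{align}\label{e:cauchy}
\|P_{M_j^n}X_j^kP_{M^n}-X_j^n\|\le2^{1-n},\qquad k\ge n.
\end{align}
Hence the contractions $X_j^k$ converge weakly to a contraction $X_j$, and \eqref{e:cauchy} holds with $X_j$ in place of $X_j^k$. Using this with $n+1$ in place of $n$, and then (b), we get for $x\in M_j^n$
\[
\|X_j^*x\|\ge\|(X_j^{n+1})^*x\|-2^{-n}\|x\|\ge(1-2^{1-n})\|x\|.
\]
So $X_j^*$ is an isometry. In the same way (c) shows that $X_j$ is an isometry if $p_n=j$ infinitely often.

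Contractions that converge weakly to an isometry converge strongly. We can therefore pass to the limit in $(R_{ij}(X^n)y,x)=0$, which gives \eqref{e:limU} and \eqref{e:limS}.
\end{proof}

\section{Finite-dimensional models}\label{s:models}

By a \emph{gauge} we mean a non-increasing sequence $\gamma_k\in(0,1]$ with $\sum_k\gamma_k=\infty$.

\subsection{Almost invariant subspaces}
The first lemma is von Neumann's partition argument \cite[Ch.~X]{Kato}, with intervals of unequal lengths.

\begin{lm}\label{l:vN}
Let $B$ be unitary (respectively, bounded and self-adjoint), let $M$ be a finite-dimensional subspace, and let $\gamma$ be a gauge. There are a finite-dimensional subspace $L\supset M$ and a unitary (respectively, self-adjoint) operator $C$ on $L$ such that $\rho:=B|_L-C$ vanishes on $M$ and $s_k(\rho)\le\gamma_k$ for all $k$. In the self-adjoint case $C=P_LB|_L$.
\end{lm}

\begin{proof}
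Let $M'=M+BM$ and $d=\dim M'$; we may assume $d\ge1$. By monotonicity $\sum_l\gamma_{ld}=\infty$. So $\sigma(B)$ can be covered by finitely many disjoint arcs or intervals $\omega_l$ with $\operatorname{diam}\omega_l\le\gamma_{ld}/2$. Put
\[
L:=\bigoplus_l\cE_B(\omega_l)M',\qquad \rho_0:=(I-P_L)B|_L.
\]
Then $L\supset M'$, and so $\rho_0$ vanishes on $M$. The operator $\rho_0$ maps $\cE_B(\omega_l)M'$ into $\ran\cE_B(\omega_l)$, and it agrees there with $(I-P_L)(B-\lambda I)$ for any $\lambda\in\omega_l$. Thus $\rho_0$ is an orthogonal sum of blocks, the $l$th of which has rank at most $d$ and norm at most $\gamma_{ld}/2$. It follows that $s_k(\rho_0)\le\gamma_k/2$. This settles the self-adjoint case.

In the unitary case write $T:=P_LB|_L=C|T|$ with $C$ unitary on $L$. Then
\[
\rho^*\rho=2(I-|T|)\le2(I-|T|^2)=2\rho_0^*\rho_0,
\]
and both assertions follow.
\end{proof}

\subsection{Off-diagonal corners}
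Brown and Pearcy \cite{BP} exploited the off-diagonal corners of operators that are not scalar plus compact. We need an analogue for the trace class.

A closed subspace $G\subset\cH$ is a \emph{reserve} for an operator $D$, with gauge $\gamma$, if it has the following property. Every finite rank operator $R$ between Hilbert spaces with $s_k(R)\le\gamma_k$ for all $k$ can be written as
\begin{align}\label{e:reserve}
R=FD\widetilde F^*,\qquad\text{with}\quad F\widetilde F^*=0,
\end{align}
where $F:\cH\to\ran R$ and $\widetilde F:\cH\to\ran R^*$ are contractions vanishing on $G^\perp$.

Let $\cW$ be a finite set of bounded operators on $\cH$ that contains $I$ and is closed under taking adjoints. Subspaces $E$ and $E'$ are \emph{$\cW$-independent} if $WE\perp E'$ for all $W\in\cW$. This relation is symmetric.

\begin{lm}\label{l:reserve}
Suppose that none of $D_2,\dots,D_m\in\cW$ is almost scalar, and let $M\subset\cH$ be finite-dimensional. There are infinite-dimensional subspaces $E_1,\dots,E_m$ and reserves $G_j$ for $D_j$, $2\le j\le m$, such that $M,E_1,\dots,E_m,G_2,\dots,G_m$ are pairwise $\cW$-independent.
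\end{lm}

\begin{proof}
Let $D$ be one of the $D_j$. We first claim that for every finite-dimensional subspace $\cN$ there is an orthonormal system $g_1,\dots,g_n,\tilde g_1,\dots,\tilde g_n$ in $\cN^\perp$ such that
\begin{align}\label{e:block}
(D\tilde g_l,g_k)=\delta_{kl}t_k,\qquad t_k>0,\qquad \sum_k t_k\ge1.
\end{align}
Take an orthonormal sequence $u_r\in\cN^\perp$ for which $(Du_r,u_r)$ has a limit $\lambda$. The compression of $D-\lambda I$ to $\cN^\perp$ is not in $\fS_1$, so neither is its real part or its imaginary part. Hence there are orthonormal $e_1,\dots,e_q\in\cN^\perp$ with
\[
\sum_k|(De_k,e_k)-\lambda|\ge3.
\]
The $u_r$ tend to $0$ weakly. Perturbing some of them slightly, we can choose successively orthonormal vectors $v_1,\dots,v_q$, orthogonal to $\cN$ and to all $e_l$, $De_l$, $D^*e_l$, with $|(Dv_k,v_k)-\lambda|\le1/q$. The $2q$ vectors $f_k^\pm=(e_k\pm v_k)/\sqrt2$ are orthonormal, and
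\[
\sum_k|(Df_k^-,f_k^+)|=\frac12\sum_k|(De_k,e_k)-(Dv_k,v_k)|\ge1.
\]
So the corner of $D$ acting from the span of the $f_k^-$ to the span of the $f_k^+$ has trace norm at least $1$. Its Schmidt vectors satisfy \eqref{e:block}, and the claim is proved.

Now go through the list $E_1,\dots,E_m,G_2,\dots,G_m$ cyclically, infinitely many times. At each turn let $\cN$ be the span of all $Wh$, where $W\in\cW$ and $h$ is in $M$ or has been chosen earlier. When it is the turn of $E_j$, assign to it a unit vector in $\cN^\perp$. When it is the turn of $G_j$, assign to it a system \eqref{e:block} for $D_j$. Define each subspace as the closed span of the vectors assigned to it. Independence holds by construction.

Since $D_j\in\cW$, the space $G_j$ contains an infinite orthonormal system $g_k,\tilde g_k$ with $(D_j\tilde g_l,g_k)=\delta_{kl}t_k$, $t_k>0$ and $\sum t_k=\infty$. If $t_k\to0$, rearrange the $t_k$ in non-increasing order. Otherwise pass to a subsequence bounded away from $0$. In both cases there is a gauge with $\gamma_k\le t_k$. If $R=\sum s_k(\,\cdot\,,y_k)x_k$ is a Schmidt decomposition with $0<s_k\le\gamma_k$, then
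\begin{align}\label{e:F}
F=\sum_k(\,\cdot\,,g_k)x_k,\qquad \widetilde F=\sum_k\frac{s_k}{t_k}(\,\cdot\,,\tilde g_k)y_k
\end{align}
satisfy \eqref{e:reserve}.
\end{proof}

\subsection{Self-adjoint extensions}

\begin{lm}\label{l:ext}
Let $A_0,K_1,\dots,K_m$ be bounded self-adjoint operators on a Hilbert space $H$, let $C_j$ be bounded self-adjoint operators on $L_j$, and let $Y_j:L_j\to H$ be isometries. Assume that the row operator $Y=(Y_1,\dots,Y_m)$ is bounded below by $\beta>0$, and that
\begin{align}\label{e:compat}
Y_i^*(K_i-K_j)Y_j=C_iY_i^*Y_j-Y_i^*Y_jC_j,\qquad i\ne j.
\end{align}
Let $\Phi$ be the row with entries $\Phi_j=Y_jC_j-(A_0+K_j)Y_j$. Then there is a self-adjoint $A$ such that $(A+K_j)Y_j=Y_jC_j$ for all $j$, and
\[
\|A-A_0\|\le3\|\Phi\|/\beta,\qquad \ran(A-A_0)\subset\ran Y+\ran\Phi .
\]
If $\Phi$ has finite rank, so does $A-A_0$.
\end{lm}

\begin{proof}
Identity \eqref{e:compat} holds trivially for $i=j$ too, and it says that $Y^*\Phi=\Phi^*Y$. Put $Y^+=(Y^*Y)^{-1}Y^*$. Then $\|Y^+\|\le1/\beta$, and $YY^+$ is an orthogonal projection. The operator
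\[
A:=A_0+\Phi Y^++(\Phi Y^+)^*-(Y^+)^*\Phi^*YY^+
\]
is self-adjoint and satisfies $(A-A_0)Y=\Phi$. All assertions follow.
\end{proof}

\section{Proof of main results}\label{s:proof}

\subsection{Proof of Proposition \ref{p:step}: the principal step}\label{ss:step}
Renumber the indices so that $p=1$ and $M_j=\{0\}$ for $j>m$, where $m\ge2$. For $j>m$ put $X_j'=0$; from now on $i,j\le m$. Replacing $Z_j$ by $Z_jZ_1^*$, or $K_j$ by $K_j-K_1$, does not change the $D_{ij}$. So we assume that $Z_1=I$ in case U and $K_1=0$ in case S. Fix $0<\delta\le\e/(4m)$.

\subsubsection{An exact model}
Let $\cW$ consist of $I$, the operators $D_{ij}$, and their products of length two. Apply Lemma \ref{l:reserve} with $D_j=D_{1j}$. Let $\gamma^j$ be the gauge of $G_j$ for $j\ge2$, and put $\gamma^1_k=1$ for all $k$.

Apply Lemma \ref{l:vN} to the restriction of $B_j$ to a bounded spectral subspace containing $M_j$. We get finite-dimensional spaces $L_j$ with $M_j\subset L_j\subset H_j^0$, and operators $C_j$ on $L_j$, such that $\rho_j=B_j|_{L_j}-C_j$ satisfies
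\begin{align}\label{e:rho}
\rho_jX_j=0,\qquad s_k(\rho_j)\le\delta^2\gamma_k^j/2.
\end{align}
Operators defined on $L_j$ are extended by zero to $H_j$ when needed.

Choose isometries $\iota_j:L_j\to E_j$ and define isometries $Y_j:L_j\to\cH$ by
\[
Y_jx:=X_j^*x+\iota_j(I-X_jX_j^*)^{1/2}x.
\]
The spaces $M$, $E_i$, $E_j$ are independent, so
\begin{align}\label{e:same}
Y_i^*Y_j=X_iX_j^*,\qquad Y_i^*D_{ij}Y_j=X_iD_{ij}X_j^*,\qquad i\ne j.
\end{align}
Introduce the finite-dimensional spaces
\[
\cN_0:=M\oplus\bigoplus_{j=1}^m\iota_jL_j,\qquad \cN:=\cN_0+\sum_{j=2}^mD_{1j}\cN_0 .
\]
By the choice of $\cW$,
\begin{align}\label{e:orth}
G_l\perp\cN,\qquad D_{ij}G_l\perp\cN,\qquad D_{ij}^*G_l\perp \cN\qquad\text{for all }i,j,l.
\end{align}

We claim that there is an operator $A$ on $\cH$, unitary in case U and self-adjoint in case S, which is reduced by $\cN$ and satisfies, for all $j$,
\begin{align}\label{e:model}
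Z_jAY_j=Y_jC_j\quad\text{in case U},\qquad (A+K_j)Y_j=Y_jC_j\quad\text{in case S}.
\end{align}
Note that $B_jX_j=C_jX_j$ by \eqref{e:rho}.

In case U, the equations $R_{ij}(X)=0$ and \eqref{e:same} give $Y_i^*Z_iZ_j^*Y_j=C_iY_i^*Y_jC_j^*$, and this also holds for $i=j$. Therefore
\[
\sum_jY_jx_j\longmapsto\sum_jZ_j^*Y_jC_jx_j
\]
is a well defined isometry between two subspaces of $\cN$. Extend it to a unitary operator on $\cN$, and by the identity on $\cN^\perp$.

In case S the same equations give \eqref{e:compat}. The $E_j$ are orthogonal to each other and to $M$, so $Y$ is bounded below by $(1-\max_j\|X_j\|^2)^{1/2}$. Lemma \ref{l:ext} with $A_0=0$ gives $A$ with $\ran A\subset\cN$. The claim is proved.

\subsubsection{Computing the residuals}
For $j=1$ equation \eqref{e:model} reads $AY_1=Y_1C_1$. So both $Y_1L_1$ and $\cN':=\cN\ominus Y_1L_1$ reduce $A$. Put
\[
r:=1+2\max_j\dim L_j,\qquad \eta:=\min_j\delta^2\gamma_r^j/2 .
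\]
Let $w_1,\dots,w_q$ be an orthonormal basis of $\cN'$ with $Aw_l=\lambda_lw_l$. As $B_1$ has full spectrum, its spectral subspace for $\{z:|z-\lambda_l|\le\eta/q\}$ is infinite-dimensional. Choose in it a unit vector $Jw_l$ orthogonal to $L_1$ and to $Jw_1,\dots,Jw_{l-1}$. This defines an isometry $J:\cN'\to H_1^0$ with range orthogonal to $L_1$, and
\[
Q:=(B_1J-JA)P_{\cN'}\quad\text{satisfies}\quad\|Q\|\le\eta .
\]
Set
\[
\widehat X_1:=Y_1^*+JP_{\cN'},\qquad \widehat X_j:=Y_j^*\quad(j\ge2).
\]
These are partial isometries vanishing on $\cN^\perp$, and the initial space of $\widehat X_1$ is $\cN$. Moreover $P_{M_j}\widehat X_jP_M=X_j$, and $\widehat X_j^*=Y_j$ on $M_j$. Thus $\widehat X$ has properties (a), (b), (c) with $\e=0$.

By \eqref{e:gram} and \eqref{e:same}, $R_{ij}(\widehat X)=0$ for $i,j\ge2$. Now let $j\geq 2$. We have
\begin{align}\label{e:intertw}
B_1\widehat X_1-\widehat X_1A=\rho_1Y_1^*+Q,\qquad B_j\widehat X_j=(C_j+\rho_j)Y_j^*,
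\end{align}
and $\rho_1Y_1^*Y_j=\rho_1X_1X_j^*=0$. In case U, \eqref{e:model} gives $D_{1j}Y_j=AY_jC_j^*$, so
\begin{align*}
R_{1j}(\widehat X)&=\widehat X_1AY_jC_j^*-B_1\widehat X_1Y_j(C_j^*+\rho_j^*)\\
&=-QY_jC_j^*-B_1\widehat X_1Y_j\rho_j^*.
\end{align*}
In case S it gives $D_{1j}Y_j=AY_j-Y_jC_j$, so
\begin{align*}
R_{1j}(\widehat X)&=\widehat X_1(AY_j-Y_jC_j)-B_1\widehat X_1Y_j+\widehat X_1Y_j(C_j+\rho_j^*)\\
&=-QY_j+\widehat X_1Y_j\rho_j^*.
\end{align*}
In both cases the residual has rank less than $r$, and its $k$th singular value is at most $\eta+s_k(\rho_j)$. Hence
\begin{align}\label{e:small}
s_k\bigl(R_{1j}(\widehat X)\bigr)\le\delta^2\gamma_k^j\qquad\text{for all }k.
\end{align}
It matters here that $R_{1j}(\widehat X)$ involves no $\rho_l$ with $l\ne j$, because the minimum of two gauges can be summable.

\subsubsection{Completion of the principal step}
By \eqref{e:small} and the definition of a reserve,
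\[
-R_{1j}(\widehat X)=\delta^2F_jD_{1j}\widetilde F_j^*,\qquad F_j\widetilde F_j^*=0,
\]
where $F_j:\cH\to H_1^0$ and $\widetilde F_j:\cH\to H_j^0$ are finite rank contractions vanishing on $G_j^\perp$. With $c=1-\e/2$ put
\[
X_1':=c\Bigl(\widehat X_1+\delta\sum_{j=2}^mF_j\Bigr),\qquad X_j':=c\bigl(\widehat X_j+\delta\widetilde F_j\bigr)\quad(j\ge2).
\]
By \eqref{e:orth} and the independence of the $G_j$, for $i<j$ we have
\begin{align*}
X_i'(X_j')^*&=c^2\widehat X_i\widehat X_j^*,\\
X_i'D_{ij}(X_j')^*&=c^2\widehat X_iD_{ij}\widehat X_j^*+
\begin{cases}c^2\delta^2F_jD_{1j}\widetilde F_j^*,&i=1,\\ 0,&i\ge2.\end{cases}
\end{align*}
Therefore all residuals of $X'$ vanish. Finally,
\[
\|X_j'\|\le c(1+m\delta)\le1-\e/4,\qquad \|X_j'-\widehat X_j\|\le\e/2+m\delta<\e .
\]
So $X'$ is a subsolution satisfying (a), (b) and (c). \hfill\qed

\subsection{Proof of Theorems \ref{t:unitary} and \ref{t:sa}}\label{ss:main}
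Suppose that (i) fails for a pair $i\neq j$. By the Birman--Krein or the Kato--Rosenblum theorem, the a.c.~parts of the $i$th and $j$th perturbed operators are equivalent up to a rotation or a translation. So (ii) fails if $B_i$ is diagonal and $B_j$ is absolutely continuous.

Assume (i), and apply Lemma \ref{l:limit} with a sequence $p_n$ that takes every value infinitely often. Then all $X_j$ are unitary. Put $V_j:=X_j^*B_jX_j\cong B_j$.

In case U, \eqref{e:limU} says that $Z_iZ_j^*=V_iV_j^*$. Hence $U:=Z_j^*V_j$ does not depend on $j$, and $Z_jU=V_j$.

In case S the operators $A_j:=V_j-K_j$ are self-adjoint, with cores $X_j^*H_j^0$. By \eqref{e:limS}, $(A_jf,g)=(f,A_ig)$ for $f\in X_j^*H_j^0$ and $g\in X_i^*H_i^0$. Hence $A_j\subset A_i^*=A_i$. So all the $A_j$ are equal to one operator $A$, and $A+K_j=V_j$. \hfill\qed

\subsection{Proof of Theorem \ref{t:band}}
We repeat the construction of case S with $K_1=0$ and $K_2=K$. For compact $\Sigma\subset\Omega$ let $H_j(\Sigma)=\ran\cE_{B_j}(\Sigma)$. Now $H_j^0$ denotes the union of these spaces. It is a core for $B_j$, because $\cE_{B_j}(\partial\Omega)=0$.

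Fullness of the spectrum was used only in the construction of $J$. So we have to keep the spectrum of the model operator $A$ inside $\Omega$ at every step.

Fix $a\in\Omega$. For a subsolution with $\ran X_j\subset H_j(\Sigma)$ put $\Lambda_j=(I-X_jX_j^*)^{1/2}$, and define isometries $\bY_j$ from $H_j(\Sigma)$ to $\cH\oplus H_1(\Sigma)\oplus H_2(\Sigma)$ by
\[
\bY_1x=(X_1^*x,\Lambda_1x,0),\qquad \bY_2x=(X_2^*x,0,\Lambda_2x).
\]
Extend $K_j$ by zero to this larger space. Call $X$ \emph{admissible} if, for some $\Sigma$, there is a self-adjoint operator $\bA$ on the larger space such that
\begin{itemize}
\item[(1)] $\bA-(aI\oplus B_1\oplus B_2)$ is compact;
\item[(2)] $(\bA+K_j)\bY_j=\bY_jB_j$ for $j=1,2$;
\item[(3)] $\sigma(\bA+K_j)\subset\Omega$ for $j=1,2$.
\end{itemize}
The set $\Sigma$ can always be enlarged, by adding the new parts of $B_1$ and $B_2$ to $\bA$ as direct summands. The normalization $K_1=0$ of Section \ref{ss:step} does not affect admissibility, since the $K_j$ are compact. The subsolution $0$ is admissible by Lemma \ref{l:start} in the Appendix.

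It suffices to show that for admissible $X$ the subsolution $X'$ of Proposition \ref{p:step} exists and can be chosen admissible. Section \ref{ss:main} then gives an operator $A\cong B_1$ with $A+K\cong B_2$, which is the theorem.

Enlarge $\Sigma$ so that $M_j\subset H_j(\Sigma)$. Put
\[
\Sigma_0:=\Sigma\cup\{a\}\cup\sigma(\bA+K_1)\cup\sigma(\bA+K_2),
\]
and fix a compact neighborhood $\Sigma'\subset\Omega$ of $\Sigma_0$. Below, the constants in $O(\delta)$ depend only on $X$, $\bA$, $K$, $\Sigma'$ and $\e$, and $\delta$ is taken small in terms of these data.

Enlarge $M$ and $M_j\subset H_j(\Sigma)$ so that the $K_j$ and the compact operator in (1) are within $\delta$ of their compressions to $M\oplus M_1\oplus M_2$. This only strengthens (a), (b) and (c). Construct $L_j\subset H_j(\Sigma)$, $C_j$, $Y_j$, $\cN_0$ and $\cN$ as in Section \ref{ss:step}. Let $\bP$ be the projection onto $M\oplus L_1\oplus L_2$. Since $\|\rho_j\|\le\delta$, it commutes with $\bA+K_j$ up to $O(\delta)$. So the compression of $\bA+K_j$ to $\ran\bP$ has its spectrum within $O(\delta)$ of $\Sigma_0$.

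Identify $\ran\bP$ with $\cN_0$ by means of $I\oplus\iota_1\oplus\iota_2$. Then $\bP\bY_j=\bY_jP_{L_j}$ becomes $Y_j$. Let $A_0$ be the compression of $\bA$ on $\cN_0$, and $aI$ on $\cH\ominus\cN_0$. Compressing (2), we get
\[
(A_0+P_MK_jP_M)Y_j=Y_jC_j .
\]
Apply Lemma \ref{l:ext} with this $A_0$ instead of $0$. Now $\Phi=O(\delta)$ and $\ran\Phi\subset\cN$. We obtain $A=A_0+O(\delta)$, which is reduced by $\cN$ and satisfies \eqref{e:model}. The spectra of $A+K_j$ lie within $O(\delta)$ of $\Sigma_0$.

For small $\delta$ we can therefore construct $J$, with range in $H_1(\Sigma')$. The rest of Section \ref{ss:step} is unchanged, and it gives a subsolution $X'$ with $\ran X_j'\subset H_j(\Sigma')$.

It remains to check that $X'$ is admissible. By \eqref{e:model}, \eqref{e:intertw} and the definition of $X'$,
\[
B_jX_j'-X_j'(A+K_j)=O(\delta).
\]
Hence on $H_j(\Sigma')$ the operator $B_j$ commutes with $X_j'(X_j')^*$ up to $O(\delta)$. Since $\|X_j'\|\le1-\e/4$, the power series of the square root shows that the same is true for $\Lambda_j'=(I-X_j'(X_j')^*)^{1/2}$. Let $\bY_j'$ be the isometries associated with $X'$ and $\Sigma'$, and let $\bA_0=A\oplus B_1\oplus B_2$. We conclude that the operators
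\[
\bY_j'B_j-(\bA_0+K_j)\bY_j'
\]
are $O(\delta)$. They have finite rank, because $X_j'$ and $I-\Lambda_j'$ do.

The row $(\bY_1',\bY_2')$ is bounded below by $\sqrt\e/2$, and \eqref{e:compat} holds for it because $R_{12}(X')=0$. Lemma \ref{l:ext} gives $\bA'=\bA_0+O(\delta)$ satisfying (1) and (2). As $\sigma(\bA_0+K_j)\subset\Sigma'$, condition (3) holds for small $\delta$. \hfill\qed

\subsection{Proof of Theorem \ref{t:damping}}
Let $S$ be the bilateral shift, $Sb_m=b_{m+1}$, where $b_m$ is the standard basis of $\ell^2(\mathbb Z)$. The next lemma uses a telescoping argument familiar from trace class scattering theory, cf.~\cite{Pea}.

\begin{lm}\label{l:unstable}
Let $T$ be a contraction and $Y$ an isometry such that $R:=TY-YS\in\fS_1$. Then $T$ is not asymptotically stable.
\end{lm}

\begin{proof}
Fix $k$ and put $a_m=\|T^kYb_m\|^2$. The operator $T^kY-YS^k$ is compact, so $a_m\to1$ as $m\to\infty$. Since $T$ is a contraction,
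\[
a_m\ge\|T^k(Yb_{m+1}+Rb_m)\|^2\ge a_{m+1}-2\bigl|(S^*Y^*T^{*k}T^kRb_m,b_m)\bigr|.
\]
Summing over $m\ge n$ gives $a_n\ge1-2\|RP_n\|_{\fS_1}$, where $P_n$ projects onto the closed span of $\{b_m:m\ge n\}$. This bound does not depend on $k$, and it is positive for large $n$.
\end{proof}

It is enough to prove the last assertion of the theorem. Indeed, if (i) fails, apply that assertion, with $B$ diagonal, to the restriction of $\Gamma$ to $(\ker(I-\Gamma))^\perp$, and extend $U$ by the identity. A strict contraction is completely non-unitary, so (ii) fails.

So let $I-\Gamma$ be compact and not in $\fS_1$. We first replace $\Gamma$ by a unitary operator on a suitable subspace. Choose an orthonormal system $e_k,u_k$, $k\ge1$, of eigenvectors of $I-\Gamma$, with eigenvalues $\kappa_k$ and $\nu_k$ respectively, such that $\sum\kappa_k=\infty$ and $\sum\nu_k<\infty$. Put $\tau_k=(2+\kappa_1+\dots+\kappa_k)^{-1}$. By the Abel--Dini theorem,
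\[
\sum\kappa_k\tau_k=\infty,\qquad\sum\kappa_k\tau_k^2<\infty .
\]
Let
\[
h_k=\tau_ke_k+(1-\tau_k^2)^{1/2}u_k,\qquad f_k=(1-\tau_k^2)^{1/2}e_k-\tau_ku_k,
\]
and let $P$ be the projection onto the closed span $\cH_0$ of the $h_k$.

We have $((I-\Gamma)h_k,h_k)\le\kappa_k\tau_k^2+\nu_k$. Hence $P(I-\Gamma)P\in\fS_1$, and so $\Theta:=(I-P)\Gamma P\in\fS_2$. On the other hand,
\[
\sum_k|(\Theta h_k,f_k)|=\sum_k|\kappa_k-\nu_k|\,\tau_k(1-\tau_k^2)^{1/2}=\infty,
\]
so $\Theta\notin\fS_1$. Let $Z:=\exp(\Theta-\Theta^*)$. Both $ZP$ and $\Gamma P$ are equal to $P+\Theta$ modulo $\fS_1$. Therefore
\begin{align}\label{e:Z}
(\Gamma-Z)P\in\fS_1,\qquad (I-P)ZP\in\fS_2\setminus\fS_1 .
\end{align}

Run the construction of case U with $Z_1=I$, $Z_2=Z^*$, $B_1=B^*$, $B_2=S^*$, and $p_n=1$ for all $n$. Here $D_{12}=Z$. In Lemma \ref{l:reserve} we make two special choices.

First, we take the vectors spanning $E_2$ in $\cH_0$. Second, we take the vectors $\tilde g_k$ of \eqref{e:block} in $\cH_0$. To see that this is possible, consider the corner of $Z$ acting from $\cH_0\cap\cN^\perp$ to $\cH_0^\perp\cap\cN^\perp$. It differs from $(I-P)ZP$ by a finite rank operator, so it is compact and not in $\fS_1$. Finitely many of its Schmidt vectors then satisfy \eqref{e:block}.

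By \eqref{e:F} and the definitions of $Y_2$ and $X_2'$, these choices give $\ran(X_2^n)^*\subset\cH_0$ for all $n$. By Lemma \ref{l:limit} the operator $X_1$ is unitary, $Y:=X_2^*$ is an isometry into $\cH_0$, and $X_1ZY=B^*X_1YS$. Thus $U:=X_1^*BX_1\cong B$ satisfies $UZY=YS$, and \eqref{e:Z} gives
\[
U\Gamma Y-YS=U(\Gamma-Z)PY\in\fS_1 .
\]
By Lemma \ref{l:unstable} the contraction $U\Gamma\cong\Gamma U$ is not asymptotically stable. \hfill\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:dim}]
Choose unitary $Z_j$ with $\Gamma_j-Z_j\in\fS_1$. By \eqref{e:TL}, $N_{\Gamma_jU}=N_{Z_jU}$ for every unitary $U$. If $Z_i-\zeta Z_j\in\fS_1$, then \eqref{e:TL} also gives
\begin{align}\label{e:rot}
N_{Z_iU}(\zeta\xi)=N_{Z_jU}(\xi)\qquad\text{a.e.}
\end{align}
This proves necessity.

For sufficiency, call $i$ and $j$ equivalent if $Z_i-\zeta Z_j\in\fS_1$ for some $\zeta\in\T$, and pick one index in each class. The chosen $Z_j$ satisfy condition (i) of Theorem \ref{t:unitary}. For a chosen $j$ let $B_j$ be the direct sum of the a.c.~unitary operator with multiplicity function $n_j$ and a diagonal unitary operator with spectrum $\T$. The theorem gives $U$ with $N_{Z_jU}=n_j$ for the chosen $j$. By \eqref{e:rot} and the hypothesis, the same holds for all other indices.
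\end{proof}

\begin{proof}[Proof of Corollary \ref{c:product}]
Theorem \ref{t:unitary}, applied to $I$ and $Z$, gives $U\cong B_2^*$ with $ZU\cong B_1$. Take $V_1=ZU$ and $V_2=U^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pencil}]
Apply Theorem \ref{t:sa} to the family $tK$, $t\in\mathbb Q$.
\end{proof}

\section{Appendix: The initial operator for Theorem \ref{t:band}}

The assumption $\|K\|<|\Omega|$ is used only in the next lemma, which rests on the classical description of rank one perturbations by interlacing eigenvalues. With $A_0$ as below, the operator $\bA=A_0\oplus B_1\oplus B_2$ shows that the subsolution $0$ is admissible.

\begin{lm}\label{l:start}
Let $\Omega\subset\R$ be open, let $a\in\Omega$, and let $K$ be a compact self-adjoint operator on $\cH$ with $\|K\|<|\Omega|$. There is a self-adjoint $A_0$ such that $A_0-aI$ has finite rank and the spectra of $A_0$ and $A_0+K$ lie in $\Omega$.
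\end{lm}

\begin{proof}
Let $0<\kappa<|\Omega|$. Choose points $a_1<b_1<\dots<a_n<b_n$ in $\Omega$ with $\sum(b_k-a_k)=\kappa$. Then
\[
\prod_{k=1}^n\frac{b_k-z}{a_k-z}=1+\sum_{k=1}^n\frac{w_k}{a_k-z},
\]
where $w_k>0$ by interlacing, and $\sum w_k=\kappa$ by the expansion at infinity. Let $C=\operatorname{diag}(a_k)$, and let $e\in\mathbb C^n$ be the unit vector with coordinates $(w_k/\kappa)^{1/2}$. The right side is the perturbation determinant of the pair $C$, $C+\kappa(\,\cdot\,,e)e$. So the second matrix has the eigenvalues $b_k$.

Exchanging the roles of the two matrices handles negative $\kappa$. Thus for $0<|\kappa|<|\Omega|$ there are a Hermitian matrix $C$ and a unit vector $e$ such that both $C$ and $C+\kappa(\,\cdot\,,e)e$ have spectrum in $\Omega$.

Fix an orthonormal eigenbasis of $K$ and $r>0$ with $[a-r,a+r]\subset\Omega$. Only finitely many basis vectors have an eigenvalue $\kappa$ with $|\kappa|>r$. For each of them take the corresponding pair $C$, $e$. Identify $e$ with this basis vector, and $e^\perp$ with the span of $n-1$ other basis vectors. Choose the latter with eigenvalues so small that $C+K$ still has spectrum in $\Omega$ on the resulting $n$-dimensional space. Since $K$ is compact, this can be done with disjoint sets of basis vectors.

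Let $A_0$ be equal to $C$ on each of these spaces, and to $aI$ on their orthogonal complement.
\end{proof}

\end{document}
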